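\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\ke}{\mathcal E}
\newcommand{\kw}{\mathcal W}
\newcommand{\kr}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
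\title[Simultaneous Resolution in Arbitrary Characteristic]{The Canonical Self-Intersection Number and Simultaneous Resolution for Families of Surfaces in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the numerical criteria of Laufer and of Koll\'ar--Shepherd-Barron for simultaneous resolution of surfaces in positive and mixed characteristic, with no restriction on the prime. In a flat family of normal Gorenstein surface singularities, or of normal projective surfaces, the number $K^2$ of the minimal resolution is lower semicontinuous. It is locally constant if and only if the canonical modifications of the fibers form a flat family after a finite radicial base change, and if and only if a simultaneous resolution exists locally after a finite base change. The base may be any excellent Noetherian scheme. In the projective case we also treat non-normal fibers.
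\end{abstract}

\tableofcontents

\section*{Introduction}
A basic problem of equisingularity theory is to decide from invariants of the individual fibers whether a family can be resolved simultaneously. For curves the answer is given by the delta invariant, see \cite{Te80}, \cite{CL06}, \cite{GP21}. For complex surfaces it is given by the number $K^2$ of the minimal resolution. Laufer \cite{La83} proved that a deformation of a normal Gorenstein surface singularity has a simultaneous resolution after a finite base change if and only if $K^2$ is constant. Rational singularities were studied by Vaqui\'e \cite{Va85}, and Koll\'ar and Shepherd-Barron \cite[Section 2]{KS88} obtained the criterion for projective families without a Gorenstein assumption. The most general form is Koll\'ar's numerical criterion for simultaneous canonical modifications (\cite[Section 2]{Ko15}, \cite[Chapter 5]{Ko23}). It holds in every dimension over a seminormal base of characteristic $0$.

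In positive and mixed characteristic Artin \cite{Ar74} constructed simultaneous resolutions for families of rational double points. As far as we know, the numerical criteria have remained open for every positive residue characteristic. The known proofs use analytic methods, or the minimal model program together with vanishing theorems that fail for threefolds in characteristic $p$.

We prove these criteria for surfaces in all characteristics. Let $X\to S$ be a flat family of normal Gorenstein surface singularities or of normal projective surfaces over an excellent Noetherian scheme. Then $K^2$ is lower semicontinuous (Theorem \ref{thm.semi}). Our main result, Theorem \ref{thm.main}, says that $K^2$ is locally constant if and only if there is a simultaneous canonical modification after a finite universal homeomorphism $S'\to S$. This is also equivalent to the existence of a simultaneous resolution, locally on $S$ and after a finite base change. In the Gorenstein case the geometric genus is then constant too. For projective families we allow generically reduced fibers, and obtain Koll\'ar's criterion in relative dimension two, without boundary. One can take $S'=S$ if $S$ is normal and flat over $\Z$, but not in general (Example \ref{ex.radicial}).

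The proof does not use the minimal model program for threefolds. We compare the pluricanonical forms on the resolved special fiber with the flat limits of those on the resolved generic fiber. The relative index of the two is given by a conservation of Euler characteristics. Greuel and Pfister \cite{GP21} use this technique for the structure sheaf and the delta invariant, in the same setting of fibers with isolated non-normal points. An inequality for graded families of fractional ideals (Proposition \ref{prop.graded}) gives the semicontinuity. If $K^2$ is constant, it leaves a defect of bounded length. In characteristic $0$ this defect vanishes by Grauert--Riemenschneider vanishing. In characteristic $p$ we remove it by means of Theorem \ref{thm.normal}, which may be of independent interest: if the special fiber of a normal threefold has isolated singularities and a Du Val normalization, then it is normal.

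\medskip
{\bf Notation:} $k$ denotes an algebraically closed field. A \emph{surface} is a separated, generically reduced scheme of finite type and pure dimension $2$ over an algebraically closed field. Smooth points count as Du Val singularities.

$V$ denotes a complete discrete valuation ring with uniformizer $t$, residue field $k$ and fraction field $F$, and $V_n=V/t^{n+1}V$. To \emph{extend} $V$ means to replace it by its normalization in a finite extension of $F$. The fibers of a $V$-scheme $X$ are $X_0$ and $X_\eta$. Numerical invariants of a fiber are always those of the geometric fiber. Every specialization of points of a Noetherian scheme is realized by a morphism from some $\Spec V$.

\section{Pluricanonical Forms on a Singular Surface}\label{sec.1}

\begin{definition}
Let $X$ be a surface, $X^\nu$ the normalization of $X_{red}$ and $\rho:Y\to X^\nu$ the minimal resolution. We call $Y$ the \emph{minimal resolution} of $X$. Let $\Delta$ be the $\rho$-exceptional $\Q$-divisor such that $K_Y+\Delta$ has degree $0$ on all exceptional curves. We set
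$$\gamma(X):=-\Delta^2=K_Y\cdot\Delta,\qquad p_g(X):=\length R^1\rho_*\ko_Y,$$
$$\kp_m(X):=\rho_*\omega_Y^{m}\subset\omega_{X^\nu}^{[m]},\qquad X^c:=\Proj\bigoplus_{m\ge0}\kp_m(X).$$
Here $\omega^{[m]}$ is the reflexive power. We call $X^c\to X$ the \emph{canonical modification}.
\end{definition}

Thus $-\gamma(X)$ is the sum of the local invariants $K^2$ of the singular points of $X^\nu$. We regard sheaves on $X^\nu$ as sheaves on $X$. If $\mathcal A,\mathcal B$ are subsheaves of finite colength in a coherent sheaf $\mathcal C$, their \emph{index} is
$$[\mathcal A:\mathcal B]:=\length\mathcal C/\mathcal B-\length\mathcal C/\mathcal A .$$
For projective $X$ it equals $\chi(\mathcal A)-\chi(\mathcal B)$.

\begin{remark}\label{rem.facts}
The following standard facts hold in every characteristic.
\begin{enumerate}
\item $X^c$ arises from $Y$ by contracting the exceptional curves $E$ with $K_Y\cdot E=0$. It is the unique proper birational model of $X$ with Du Val singularities and relatively ample canonical sheaf. We have $R^1\rho_*\omega_Y^m=0$ for $m\ge1$ (\cite[Theorem 10.4]{Ko13}). Hence $\omega_{X^c}^m$ has direct image $\kp_m(X)$ and no higher direct images for $m\geq 1$.

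\item Let $\sigma:Y'\to X^\nu$ be any resolution and put $h^1(L):=\length R^1\sigma_*L$. For a line bundle $L$ and an exceptional divisor $D$, Riemann--Roch gives
\begin{equation}\label{eq.rr}
[\sigma_*L:\sigma_*L(D)]=-\tfrac12D\cdot(D+2L-K_{Y'})+h^1(L)-h^1(L(D)).
\end{equation}

\item If $L$ is $\sigma$-generated, then $h^1(L)\le p_g(X)$. Indeed, locally on $X^\nu$ there is a section $\ko_{Y'}\to L$ whose cokernel has support finite over $X^\nu$.

\item If $X$ is normal and Gorenstein, then \eqref{eq.rr} with $L=\omega_Y^m$ and $D=m\Delta$ gives
\begin{equation}\label{eq.pluri}
\length\omega_X^m/\kp_m(X)=\tbinom m2\gamma(X)+p_g(X),\qquad m\ge1.
\end{equation}
If $X$ is projective, then $\chi(\kp_m(X))=\binom m2K_Y^2+\chi(\ko_Y)$ for $m\ge1$.
\end{enumerate}
\end{remark}

The next proposition concerns a single surface. It takes the place of an extension theorem for pluricanonical forms.

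\begin{proposition}\label{prop.graded}
Let $X$ be a reduced surface with finitely many singular points. Let $\kg_m\subset\omega_{X^\nu}^{[m]}$, $m\ge1$, be coherent $\ko_X$-submodules of finite colength with $\kg_m\kg_n\subset\kg_{m+n}$. Assume that there are constants $a,d$ with
$$[\kp_m(X):\kg_m]=a\tbinom m2+d\quad\text{for all }m\ge1.$$
Then $a\le0$. If $a=0$, then $\kg_m\subset\kp_m(X)$ for all $m\ge 1$.
\end{proposition}

\begin{proof}
Write $\kp_m=\kp_m(X)$ and $p_g=p_g(X)$, and fix $m$. Choose a resolution $\sigma:Y'\to Y\to X^\nu$ on which $\kg_m$ generates an invertible sheaf $M$ of rational $m$-canonical forms. Let $K$ be the pullback of $K_Y$. Then $K_{Y'}=K+\Gamma$ with $\Gamma\ge0$ exceptional over $Y$, and $M=\ko(mK+D)$ with $D$ exceptional over $X^\nu$. Since $M$ is $\sigma$-generated, $D\cdot\Gamma=M\cdot\Gamma\ge0$ and $h^1(M^j)\le p_g$ for $j\ge1$. Put
$$q:=-\tfrac12D^2-mD\cdot K.$$
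From $\kg_m\subset\sigma_*M$ and \eqref{eq.rr} we get
\begin{equation}\label{eq.lower}
a\tbinom m2+d\ \ge\ q+\tfrac12D\cdot K-p_g\ =\ \Big(1-\frac1{2m}\Big)q-\frac{D^2}{4m}-p_g.
\end{equation}

Next we bound $q$ from below. The module $\bigoplus_j\sigma_*M^j$ is finite over the Rees algebra $\ko_X\oplus\bigoplus_{j\ge1}\kg_m^j$. Its quotient by that algebra is supported over finitely many points of $X$, and so has dimension at most $2$. Hence $\kg_m^j$ has colength $O(j)$ in $\sigma_*M^j$. As $\kg_m^j\subset\kg_{mj}$, formula \eqref{eq.rr} yields
$$a\tbinom{mj}2+d\le[\kp_{mj}:\sigma_*M^j]+O(j)=qj^2+O(j).$$
Therefore $q\ge am^2/2$. Substituting this into \eqref{eq.lower}, we obtain
\begin{equation}\label{eq.key}
am^2-D^2\le4m(d+p_g).
\end{equation}
Since $D^2\le0$ and $m$ is arbitrary, $a\le0$.

Now let $a=0$, and let $D_m$ be the push-forward of $D$ to $Y$. It is the smallest $\rho$-exceptional divisor with $\kg_m\subset\rho_*\ko(mK_Y+D_m)$, and so $jD_m\le D_{mj}$. By \eqref{eq.key} we have $-D_m^2\le-D^2=O(m)$. The intersection form on the finitely many exceptional curves of $Y$ is negative definite, so the coefficients of $D_m$ are $O(\sqrt m)$. Letting $j\to\infty$ in $D_m\le D_{mj}/j$ gives $D_m\le0$.
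\end{proof}

\section{Semicontinuity of the Canonical Self-Intersection Number}\label{sec.2}

\begin{definition}\label{def.family}
Let $S$ be a Noetherian scheme and $f:X\to S$ a flat separated morphism of finite type whose geometric fibers are surfaces. Let $Y_s$ be the minimal resolution of the geometric fiber over $s$.
\begin{enumerate}
\item We call $f$ a \emph{Gorenstein family} if its geometric fibers are normal and Gorenstein and its non-smooth locus is finite over $S$. We then set $\kappa(s):=-\gamma(X_s)$.
\item We call $f$ a \emph{projective family} if it is proper and an $f$-ample line bundle $H$ is given. We then set $\kappa(s):=(H\cdot K_{Y_s},K_{Y_s}^2)\in\Z^2$, where $\Z^2$ is ordered lexicographically.
\item A \emph{simultaneous canonical modification} of $f$ is a proper morphism $Z\to X$, with $Z$ flat over $S$, that induces the canonical modification of every geometric fiber. A \emph{simultaneous resolution} is defined likewise with minimal resolutions; here $Z$ may be an algebraic space.
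\end{enumerate}
\end{definition}

\begin{remark}\label{rem.artin}
\begin{enumerate}
\item We use Artin's theorem \cite{Ar74} in the following form. Let $S$ be excellent, local and strictly henselian. A flat family of Du Val surfaces whose non-smooth locus is finite over $S$ has a simultaneous resolution after a finite surjective base change. We also use the well-known consequence that being a Du Val point of the geometric fiber is an open condition in flat families.

\item If $f$ has a simultaneous resolution $\pi:Y\to X$, then $\kappa$ is locally constant. This is clear for projective families. For a Gorenstein family we may assume $S=\Spec V$. Then $\pi^*K_X-K_Y$ is a divisor supported over the non-smooth locus. Its components are proper and flat over $V$, and it restricts to $\Delta$ on each fiber. So $K_Y\cdot\Delta$ is constant.

\item By spreading out and Noetherian induction there is a surjection $S_1\to S$ of finite type over which $f$ has both a simultaneous resolution and a simultaneous canonical modification. In particular $\kappa$ is constructible.
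\end{enumerate}
\end{remark}

Call a flat separated $V$-scheme $X$ of finite type \emph{admissible} if it is normal, its fibers have pure dimension $2$, and its non-smooth locus $\Sigma$ is finite over $V$. By Serre's criterion this is preserved by extending $V$. Moreover $X_\eta$ is geometrically normal, and $X_0$ is reduced with finitely many singular, possibly non-normal, points. We always extend $V$ so that the minimal resolution of the geometric generic fiber is defined over $F$.

Let $\omega_X^{[m]}$ be the direct image on $X$ of $\omega^m_{(X\setminus\Sigma)/V}$. We define
$$\kf_m:=\{\varphi\in\omega_X^{[m]}\ :\ \varphi|_{X_\eta}\in\kp_m(X_\eta)\},\qquad\kg_m:=\kf_m/t\kf_m.$$
The quotient $\omega_X^{[m]}/\kf_m$ is supported on $\Sigma$ and has no $t$-torsion. So it is finite and free over $V$, and we have inclusions
$$\kg_m\subset\omega_X^{[m]}/t\omega_X^{[m]}\subset\omega_{X_0^\nu}^{[m]}$$
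that are equalities outside $\Sigma$. Clearly $\kg_m\kg_n\subset\kg_{m+n}$.

\begin{lemma}\label{lem.index}
Let $X$ be admissible, and a Gorenstein or a projective family. Then $[\kp_m(X_0):\kg_m]=a\binom m2+d$ for all $m\ge1$, where
\[
\begin{array}{lll}
a=\gamma(X_\eta)-\gamma(X_0),&d=p_g(X_\eta)-p_g(X_0)&\text{in the Gorenstein case},\\[2pt]
a=K_{Y_0}^2-K_{Y_\eta}^2,&d=\chi(\ko_{Y_0})-\chi(\ko_{Y_\eta})&\text{in the projective case}.
\end{array}
\]
In both cases $a\le0$.
\end{lemma}

\begin{proof}
By flatness, $\omega_{X_0}^m/\kg_m$ and $\omega_{X_\eta}^m/\kp_m(X_\eta)$ have the same vector space dimension in the first case, and $\chi(\kg_m)=\chi(\kp_m(X_\eta))$ in the second. Now apply Remark \ref{rem.facts} (4) and Proposition \ref{prop.graded}.
\end{proof}

\begin{lemma}\label{lem.codim1}
Let $X$ be a projective family over $V$. Extend $V$ so that the normalization $\overline X$ of $X_{red}$ has a geometrically normal generic fiber. Then the fibers of $X$ and $\overline X$ have the same normalizations, and $H\cdot K_{Y_0}\le H\cdot K_{Y_\eta}$. Equality holds if and only if $\overline X$ is admissible.
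\end{lemma}

\begin{proof}
$X$ is smooth over $V$ at the generic points of $X_0$. Hence $\overline X_0$ is reduced, and it is finite and birational over $X_0$. Put $\mathcal Q=\ko_{X_0^\nu}/\ko_{\overline X_0}$. Flatness and Riemann--Roch give
$$\chi(\mathcal Q\otimes H^n)=\chi(X_0^\nu,H^n)-\chi(\overline X_\eta,H^n)=\tfrac n2(H\cdot K_{Y_\eta}-H\cdot K_{Y_0})+\mathrm{const}.$$
The coefficient of $n$ is non-negative. It vanishes exactly when $\mathcal Q$ has finite support, that is, when $\overline X_0$ has finitely many singular points. By properness this means that $\overline X$ is admissible.
\end{proof}

In particular, if the geometric fibers of a projective family are normal, then $H\cdot K_{Y_s}$ is locally constant and only $K_{Y_s}^2$ matters.

\begin{theorem}\label{thm.semi}
For a Gorenstein or projective family over a Noetherian scheme, the function $\kappa$ is lower semicontinuous.
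\end{theorem}

\begin{proof}
Since $\kappa$ is constructible, it suffices to show $\kappa(0)\le\kappa(\eta)$ over $V$. A Gorenstein family over $V$ is admissible, so Lemma \ref{lem.index} applies. For a projective family, Lemma \ref{lem.codim1} shows that either the first entry of $\kappa$ drops, or it is constant and Lemma \ref{lem.index} applies to $\overline X$.
\end{proof}

\section{Special Fibers with Du Val Normalization}\label{sec.3}

In this section $\chr k=p>0$. The ring $V$ may have equal or mixed characteristic.

\begin{theorem}\label{thm.normal}
Let $A$ be a complete normal Noetherian local ring of dimension $3$ with residue field $k$, and let $V\to A$ be a flat local homomorphism. Assume that the punctured spectrum of $A/tA$ is regular and that the normalization of $A/tA$ has only Du Val singularities. Then $A/tA$ is normal.
\end{theorem}

Related normality results assume that the normalization is strongly $F$-regular, see e.g.\ \cite[Proposition 4.1]{HX15}. This excludes many Du Val singularities for $p\le5$, and in characteristic $2$ plt centers of threefolds need not be normal \cite{CT19}. We transplant the deformation to a projective surface and compare global invariants, a method that Wahl \cite{Wa81} used for smoothings. The following lemma provides the surface.

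For a line bundle $H$ on a smooth surface, let $0\to\ko\to\ke_H\to T\to0$ be the Atiyah extension. The dual extension has class $\pm c_1(H)\in H^1(\Omega^1)$.

\begin{lemma}\label{lem.compact}
Let $B$ be the complete local ring of a Du Val singularity over $k$. There are an integral projective surface $W$, a point $w\in W$ with $\widehat\ko_{W,w}\cong B$, and an ample line bundle $H$ on $W$ with the following properties. The surface $W^\circ=W\setminus\{w\}$ is smooth, and
$$H^1(W,\ko_W)=0,\qquad H^0(W^\circ,\ke_H^\vee\otimes\omega)=0.$$
If $B$ is not of type $E_6,E_7,E_8$, we can also achieve $H^2(W,\ko_W)=0$.
\end{lemma}

\begin{proof}
We use Artin's list of equations \cite{Ar77}, in variables $u,x,y$.

\smallskip
\emph{Smooth points and types $A$, $D$.} The equation is $xy+u^n$, or $y^2+ux^2+u^n$ with $p\ne2$, or, with $p=2$, one of
$$y^2+ux^2+u^nx+\epsilon u^rxy,\qquad y^2+ux^2+u^ny+\epsilon u^rxy\qquad(\epsilon=0,1).$$
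Each of these defines a smooth conic over $k(u)$. Take the closure in $\PP^2\times\PP^1$, and resolve all singularities except the origin $w$. The resulting surface $W$ is rational with rational singularities, so $H^1(\ko_W)=H^2(\ko_W)=0$. Let $H$ be any ample line bundle. On a general fiber $\PP^1\subset W^\circ$, the bundle $\ke_H^\vee\otimes\omega$ is an iterated extension of line bundles of degrees $-2,-4,-2$. So it has no global sections.

\smallskip
\emph{Type $E$: choice of an equation.} Here $B$ is given by $f_0$ plus terms of higher weight, where $f_0$ is as follows.
\[
\begin{array}{c|c|c|c|c}
&f_0&\text{weights of }u,x,y&\mathcal M\text{ for }p=2&\mathcal M\text{ for }p=3\\ \hline
E_6&y^2+u^2y+x^3&3,4,6&uxy&u^2x^2\\
E_7&y^2+x^3+u^3x&4,6,9&uxy,\,u^3y,\,u^4y&u^2x^2\\
E_8&y^2+x^3+u^5&6,10,15&uxy,\,u^2xy,\,u^3xy,\,u^3y&u^2x^2,\,u^3x^2
\end{array}
\]
The set $\mathcal M$ is a basis of the part of $k[u,x,y]/(f_0,\partial_uf_0,\partial_xf_0,\partial_yf_0)$ of weight greater than that of $f_0$. For $E_8$ and $p=5$ it is $\{u^4x\}$, and in the remaining cases it is empty.

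Consider a weighted homogeneous element of $(f_0,\partial_uf_0,\partial_xf_0,\partial_yf_0)$ of weight greater than that of $f_0$. Up to terms of still higher weight, it can be added to the equation by a coordinate change and multiplication by a unit. Induction on the weight gives two statements.
\begin{enumerate}
\item[(a)] For every polynomial $h$ whose terms have weight greater than that of $f_0$, there are $c_\mu\in k$ such that $f_0+h+\sum_{\mu\in\mathcal M}c_\mu\mu$ defines $B$.
\item[(b)] Adding terms whose weight exceeds those of $f_0$ and of all $\mu\in\mathcal M$ does not change $B$. This applies to multiples of $u^8$ and of $u^5y$.
\end{enumerate}
In (a) take $h=u^{12}x$ for $p\ge5$ and $h=u^6x^2$ for $p=3$. For $p=2$ take $h=u^2xy$ for $E_6,E_7$ and $h=u^4y$ for $E_8$. After replacing $x$ by $-x$ we have a Weierstrass equation
$$y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[u],\quad\deg a_i\le3i.$$
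We claim that, keeping $B$ and these degree bounds, we can arrange that the discriminant $\disc$ has at least five zeros $u\ne0$ of order $1$ or $4$.

Regard $\disc$ as a polynomial in $a_6$. For $p\ge5$ we have $1728\disc=c_4^3-c_6^2$, where $c_4=-48a_4\neq0$ and $c_6$ has degree one in $a_6$. For $p\le3$ it has degree at most one in $a_6$, and the coefficient of $a_6$ is $-(a_1^2+4a_2)^3$. By the choice of $h$, this coefficient is non-zero unless $p=2$, the type is $E_8$ and $a_1=0$. Outside that case, $\disc$ has a simple root as a polynomial in $a_6$ for general $u\in k$. By (b) we may add $u^8q(u)$ with $\deg q\le9$ to $a_6$. So we can prescribe $a_6$ and its derivative at five general points, and thereby give $\disc$ simple zeros there.

In the remaining case $\disc=a_3^4$ with $a_3=cu^3+u^4$. By (b) we may add to $a_3$ a general $u^5q(u)$ with $\deg q=4$. Then $a_3$ has at least five non-zero roots, all simple. This proves the claim.

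\smallskip
\emph{Type $E$: the vanishing.} Let $g:W\to\PP^1$ be the elliptic surface that agrees with this Weierstrass model near $u=0$ and with its minimal regular model elsewhere. Since the origin $w$ is Du Val, the equation is minimal at $u=0$. Thus
$$R^1g_*\ko_W=\ko(-e),\qquad\omega_W=g^*\ko(e-2).$$
Here $e\le3$ by the degree bounds, and $e\ge1$ because there are singular fibers. In particular $H^1(\ko_W)=0$. By the claim, at least five fibers in $W^\circ$ contain a critical point of $g$.

Let $H$ be the sum of the zero section and $p$ times a sufficiently ample divisor. Its degree on the generic fiber $E$ is prime to $p$, so $c_1(H|_E)\ne0$ in $H^1(E,\Omega^1_{E/k(u)})$. Consider
$$0\to\Omega^1\otimes\omega\to\ke_H^\vee\otimes\omega\to\omega\to0$$
on $W^\circ$. Since $\omega|_E$ is trivial, a section $\alpha$ of the middle term with non-zero image in $\omega$ would split this sequence on $E$. That contradicts $c_1(H|_E)\neq0$. So $\alpha$ is a section of $\Omega^1\otimes\omega$.

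The exterior product with $g^*\omega_{\PP^1}\subset\Omega^1$ sends $\alpha$ to a section of $\omega^2\otimes g^*\omega_{\PP^1}^{-1}=g^*\ko(2e-2)$ that vanishes at the critical points of $g$ in $W^\circ$. This section comes from $\PP^1$, and it is zero because $2e-2\le4$. Hence, on the smooth locus of $g$, $\alpha$ is a section of the subbundle $g^*\omega_{\PP^1}\otimes\omega=g^*\ko(e-4)$. The smooth locus contains $E$ and the zero section, so $\alpha$ comes from a regular section of $\ko(e-4)$. Therefore $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.normal}]
The ring $A/tA$ is reduced. Its punctured spectrum is connected by Grothendieck's connectedness theorem (\cite[XIII, Th\'eor\`eme 2.1]{SGA2}). So its normalization $B$ is local. We have to show that $\delta:=\dim_kB/(A/tA)$ is zero.

Take $(W,w,H)$ as in Lemma \ref{lem.compact}. Let $W'$ be obtained from $W$ by replacing $\ko_{W,w}$ with the preimage of $A/tA\subset B$. Then $W\to W'$ is a finite universal homeomorphism and an isomorphism on $W^\circ$. The bundle $H$ descends to an ample line bundle $H'$, and $\chi(\ko_{W'})=\chi(\ko_W)-\delta$.

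We construct compatible deformations $(W_n,H_n)$ of $(W',H')$ over $V_n$ with $\widehat\ko_{W_n,w}\cong A/t^{n+1}A$. Suppose $(W_n,H_n)$ is given. The modules $T^1$ and $T^2$ of an isolated singularity have finite length and do not change under completion. Therefore an affine neighborhood of $w$ in $W_n$ has a lifting to $V_{n+1}$ that induces $A/t^{n+2}A$ (cf.\ \cite[Section 4]{LN13}). Cover the rest of $W_n$ by smooth affine opens, and lift these opens and the line bundle locally. The obstruction to gluing lies in $H^2(W',\ke)$, where $\ke$ is the sheaf of infinitesimal automorphisms of $(W',H')$. We have $\ke|_{W^\circ}=\ke_H$. By duality the dual of $H^2(W',\ke)$ embeds into $H^0(W^\circ,\ke_H^\vee\otimes\omega)=0$, so the gluing is possible.

Grothendieck's existence theorem now gives a flat projective $V$-scheme $\kw$ with $\kw_0=W'$ and $\widehat\ko_{\kw,w}\cong A$. It is admissible; let $\Sigma$ be its non-smooth locus. Let $Y_0$ and $Y_\eta$ be the minimal resolutions of its geometric fibers. They are connected. Let $r$ be the number of exceptional curves of $Y_0\to W$. By flatness and Lemma \ref{lem.index},
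\begin{equation}\label{eq.chi}
\chi(\ko_{Y_\eta})\le\chi(\ko_{\kw_\eta})=\chi(\ko_{Y_0})-\delta,\qquad K_{Y_\eta}^2\ge K_{Y_0}^2 .
\end{equation}
We claim that the $\ell$-adic Betti numbers satisfy
\begin{equation}\label{eq.betti}
b_1(Y_\eta)=b_1(Y_0)=0,\qquad b_2(Y_\eta)\ge b_2(Y_0)-r.
\end{equation}

As $H^1(\ko_{Y_0})=0$, we have $b_1(Y_0)=0$, and $\Pic Y_0$ and its quotient $\Pic W^\circ$ are finitely generated. Choose a prime $\ell\ne p$ such that $\Pic W^\circ$ has no $\ell$-torsion. Choose also a relatively ample divisor $C\subset\kw$ that is disjoint from $\Sigma$ and smooth over $V$. Let $L\in\Pic Y_\eta$ be $\ell$-torsion; after extending $V$ it is defined over $F$. The scheme $\kw\setminus\Sigma$ is regular with integral special fiber, so it has the same Picard group as its generic fiber. Thus $L$ gives an $\ell$-torsion line bundle on $\kw\setminus\Sigma$. This bundle is trivial on $W^\circ$, hence on $C_0$, hence on $C_\eta$. If $L$ were non-trivial, it would define a connected \'etale cover of $Y_\eta$ in which the nef and big curve $C_\eta$ has disconnected preimage. This contradicts the Hodge index theorem. So $b_1(Y_\eta)=0$.

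The image of $H^2(W',\Q_\ell)=H^2(W,\Q_\ell)$ in $H^2(Y_0,\Q_\ell)$ is the orthogonal complement of the exceptional curves. So the cup product on $H^2(W',\Q_\ell)$ has rank $b_2(Y_0)-r$. The ring homomorphism $H^*(W',\Q_\ell)=H^*(\kw,\Q_\ell)\to H^*(Y_\eta,\Q_\ell)$ is bijective in degree $4$, as one sees from the square of the polarization. Hence this rank is at most $b_2(Y_\eta)$, and \eqref{eq.betti} is proved.

Noether's formula $12\chi(\ko)=K^2+2-2b_1+b_2$, together with \eqref{eq.chi} and \eqref{eq.betti}, gives
$$12\,\delta\le r.$$
If $B$ is of type $E$, then $r\le8$ and so $\delta=0$. In the other cases $H^2(\ko_{W'})=H^2(\ko_W)=0$. By semicontinuity $H^2(\ko_{\kw_\eta})=0$, and hence $H^2(\ko_{Y_\eta})=0$. So the Picard scheme of $Y_\eta$ is smooth and $h^1(\ko_{Y_\eta})=b_1(Y_\eta)/2=0$. Thus $\chi(\ko_{Y_\eta})=1=\chi(\ko_{Y_0})$, and \eqref{eq.chi} gives $\delta=0$.
\end{proof}

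\section{Families over a Discrete Valuation Ring}\label{sec.4}

We return to an admissible $V$-scheme $X$ and to the sheaves $\kf_m,\kg_m$ of Section \ref{sec.2}. The characteristic is arbitrary.

\begin{lemma}\label{lem.proj}
$X$ has a simultaneous canonical modification if and only if $\kg_m=\kp_m(X_0)$ for all $m\ge1$. It is then unique and equal to $\Proj\bigoplus_m\kf_m$.
\end{lemma}

\begin{proof}
Assume the equalities. Choose $m$ with $\kp_m^j=\kp_{mj}$ for all $j\ge1$ on both fibers. Then $\kf_m^j=\kf_{mj}$ by Nakayama's lemma. So $\Proj\bigoplus\kf_m$ is projective over $X$ and flat over $V$, with fibers $X_0^c$ and $X_\eta^c$.

Conversely, let $\pi:Z\to X$ be a simultaneous canonical modification and let $m\ge1$. The map $\pi$ is an isomorphism over $X\setminus\Sigma$, so $\pi_*\omega_{Z/V}^m\subset\omega_X^{[m]}$. By Remark \ref{rem.facts} (1), the formation of $\pi_*\omega^m_{Z/V}$ commutes with base change, and its fibers are $\kp_m(X_0)$ and $\kp_m(X_\eta)$. In particular the inclusion remains injective modulo $t$, so its cokernel has no $t$-torsion. Hence $\pi_*\omega_{Z/V}^m=\kf_m$, and the assertions follow.
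\end{proof}

\begin{proposition}\label{prop.defect}
Assume that, for all $m\ge1$, $\kg_m$ is a subsheaf of $\kp_m(X_0)$ of the same colength $d$. Then $d=0$.
\end{proposition}

\begin{proof}
Suppose first that $\chr k=0$. Let $\mu:\widetilde X\to X$ be a resolution that is an isomorphism over $X\setminus\Sigma$ and on which the strict transform $D$ of $X_0$ is regular. Grauert--Riemenschneider vanishing for excellent $\Q$-schemes \cite{Mu25} says that $R^1\mu_*\omega_{\widetilde X}=0$. So the residue map $\mu_*\omega_{\widetilde X}(D)\to\mu_*\omega_D=\kp_1(X_0)$ is surjective. Since $t\cdot\mu_*\omega_{\widetilde X}(D)\subset\kf_1$, we get $\kp_1(X_0)\subset\kg_1$ and $d=0$.

Now let $\chr k=p>0$. We prove $\kg_m=\kp_m(X_0)$ using only that the colengths are at most $d$. This is a local question at the closed points of $\Sigma$, so we may assume that $X=\Spec O$ is affine. Put $Z_0=X_0^c$ and
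$$\kr=\bigoplus_{m\ge0}H^0(\kf_m),\qquad R=\kr/t\kr\ \subset\ R'=\bigoplus_{m\ge0}H^0(Z_0,\omega_{Z_0}^m).$$
We do not yet know that $\kr$ or $R$ is finitely generated.

\smallskip
\emph{Step 1: a deformation of $Z_0$ outside finitely many points.} Fix $m\gg0$. Then $\omega_{Z_0}^m$ is globally generated, and the restriction of $R'_m$ to each exceptional curve has dimension greater than $d$. So $R_m$ does not vanish identically on any of these curves. It also generates $\omega^m$ over $X_0\setminus\Sigma$. Hence its base locus in $Z_0$ is finite.

For $s\in R_m$ the homogeneous localization $R_{(s)}$ has codimension at most $d$ in $R'_{(s)}$. It is therefore finitely generated, and $\Spec R'_{(s)}\to\Spec R_{(s)}$ is an isomorphism outside a finite set. Finitely many such $s$ cut out the base locus. So there is a smooth open subset $U_0\subset Z_0$ with finite complement that is also an open subscheme of $\Proj R$, covered by sets $D_+(s)$ with $s\in R_m$.

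Let $U_n\subset\Proj(\kr/t^{n+1}\kr)$ be the open subscheme with underlying space $U_0$. The $U_n$ are compatible flat deformations of $U_0$ over $V_n$, with compatible maps to $X$. The sheaf $L_n=\ko_{U_n}(m)$ is invertible, $L_0=\omega_{U_0}^m$, and the elements of $\kr_{jm}$ give sections of $L_n^j$.

\smallskip
\emph{Step 2: functions lift up to bounded codimension.} Let $s\in R'_m$, and let $N=\Spec B\subset Z_0$ be the locus where $s\neq 0$. Thus $B=R'_{(s)}$, and such sets cover $Z_0$. Put $A_n=H^0(N\cap U_0,\ko_{U_n})$. Then $A_0=B$, since $Z_0$ is normal. Let $I_n\subset B$ be the image of $A_n$.

Since $p\in tV$, the $p^n$-th powers of local liftings of $s$ to $L_n$ agree on overlaps. So with $q=p^n$ the section $s^q$ lifts to a section of $L_n^q$, which generates this sheaf on $N\cap U_0$. Dividing the elements of $\kr_{jqm}$ by its $j$-th power shows that
$$R_{jqm}/s^{jq}\subset I_n\qquad\text{for all }j\ge1.$$
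The left side has codimension at most $d$ in $R'_{jqm}/s^{jq}$, and $B$ is the increasing union of the latter spaces. Therefore
$$\dim_kB/I_n\le d\qquad\text{for all }n.$$
Hence the decreasing sequence $I_n$ stabilizes at a finitely generated subalgebra $I\subset B$ of finite codimension.

The kernels of the maps $A_n\to A_i$ filter $A_n$ with graded pieces $I_n,\dots,I_0$. It follows that, for every $n'\ge n$, the image of $A_{n'}$ in $A_n$ has colength at most $(n+1)d$. So the system $(A_n)$ satisfies the Mittag-Leffler condition, and $A:=\varprojlim A_n$ maps onto $I$. From the exact sequences $0\to\ko_{U_{n-i-1}}\to\ko_{U_n}\to\ko_{U_i}\to0$ we see that $t$ is a non-zero divisor of $A$ and that $t^{i+1}A$ is the kernel of $A\to A_i$. Thus $A$ is $V$-flat and $t$-adically complete with $A/tA=I$. It is a quotient of the $t$-adic completion of a polynomial ring over $V$, hence Noetherian and excellent (see \cite{KuS21}).

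\smallskip
\emph{Step 3: $I=B$.} Let $h\in B$ vanish on $N\setminus U_0$. A power of $h$ lifts to some $\tilde h\in A_n$. The ring $(A_n)_{\tilde h}=H^0(D(h),\ko_{U_n})$ maps onto $B_h$, since $D(h)$ is affine. Taking $n$ large, we see that $N\cap U_0\to\Spec I$ is an open immersion with finite complement. By flatness, $U_n|_{N\cap U_0}$ is then an open subscheme of $\Spec A/t^{n+1}A$, and $A$ is regular at the points of $N\cap U_0$.

The ring $A$ is reduced because $I$ is. Its normalization $A^\nu$ is finite over $A$ and agrees with $A$ at the points of $N\cap U_0$. So its elements define compatible sections of the $\ko_{U_n}$ over $N\cap U_0$. This gives a retraction $A^\nu\to A$ of $A$-algebras. As the extension is birational, $A^\nu=A$.

The completions of $A$ at its maximal ideals are therefore normal. They satisfy the hypotheses of Theorem \ref{thm.normal}, because the normalization $B$ of $I$ has Du Val singularities. We conclude that $I=B$.

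\smallskip
\emph{Step 4: algebraization.} Now $\Spec A/t^{n+1}A$ is a flat deformation of the normal surface $N$. Its structure sheaf is thus the direct image of $\ko_{U_n}|_{N\cap U_0}$. Hence these schemes glue to compatible flat deformations $Z_n$ of $Z_0$. They are proper over $X$, and the dualizing sheaves $\omega_{Z_n/V_n}$ are invertible and ample. Let $\widehat O$ be the $t$-adic completion of $O$. Grothendieck's existence theorem yields a projective morphism $\pi:Z\to\Spec\widehat O$ such that $Z$ is $V$-flat, has special fiber $Z_0$, and has an ample invertible dualizing sheaf $\omega_Z$.

The map $\pi$ is an isomorphism over a neighborhood of $X_0\setminus\Sigma$. So it is an isomorphism outside a closed set $C\supset\Sigma$ with finite special fiber. Such a set is finite over $V$, and by Nakayama's lemma it is also a closed subset of $X$. For $j\gg0$ the scheme $Z$ is the blow-up of the fractional ideal $\pi_*\omega_Z^j\subset\omega_X^{[j]}\otimes_O\widehat O$. The cokernel of this inclusion is supported on $C$, so it is finite over $V$ and is a quotient of $\omega_X^{[j]}$. The fractional ideal therefore descends to $X$.

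Its blow-up $Z'\to X$ is $V$-flat, has special fiber $Z_0$, and is an isomorphism outside $C$. Every point over $C$ specializes to a point of $Z_0$. By openness of the Du Val condition and of ampleness, the geometric generic fiber of $Z'$ has Du Val singularities and a relatively ample canonical sheaf. So $Z'$ is a simultaneous canonical modification, and Lemma \ref{lem.proj} gives $\kg_m=\kp_m(X_0)$ for all $m\geq 1$.
\end{proof}

\begin{corollary}\label{cor.dvr}
Let $X$ be a Gorenstein or projective family over $V$ with $\kappa(0)=\kappa(\eta)$. After extending $V$, it has a unique simultaneous canonical modification. In the Gorenstein case, moreover, $p_g(X_0)=p_g(X_\eta)$ and $\kg_m=\kp_m(X_0)$ for all $m\ge1$.
\end{corollary}

\begin{proof}
In the projective case the total space of a simultaneous canonical modification is normal, so it factors through $\overline X$. By Lemma \ref{lem.codim1} we may thus assume that $X$ is admissible. In Lemma \ref{lem.index} we have $a=0$. By Proposition \ref{prop.graded}, $\kg_m$ is then a subsheaf of $\kp_m(X_0)$ of colength $d$. Proposition \ref{prop.defect} gives $d=0$, and Lemma \ref{lem.proj} applies.
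\end{proof}

\section{Simultaneous Resolution over an Arbitrary Base}\label{sec.5}

\begin{theorem}\label{thm.main}
Let $S$ be an excellent Noetherian scheme, and let $f:X\to S$ be a Gorenstein or projective family as in Definition \ref{def.family}. The following are equivalent.
\begin{enumerate}
\item The function $\kappa$ is locally constant on $S$.
\item There is a finite universal homeomorphism $S'\to S$ such that $X_{S'}\to S'$ has a simultaneous canonical modification.
\item For every $s\in S$ there is a finite surjection $T\to\Spec\ko_{S,s}^{sh}$ such that $X_T\to T$ has a simultaneous resolution.
\end{enumerate}
If $S$ is normal and its generic points have characteristic $0$, one can take $S'=S$ in (2). For a Gorenstein family the conditions imply that $p_g(X_s)$ is locally constant.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(3) is Artin's theorem, applied to the simultaneous canonical modification. If (3) holds, then $\kappa$ is constant along specializations by Remark \ref{rem.artin} (2), and (1) follows. It remains to prove (1)$\Rightarrow$(2). We may assume that $S$ is connected. Let $S_1\to S$ be as in Remark \ref{rem.artin} (3).

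\smallskip
\emph{Gorenstein families.} By Corollary \ref{cor.dvr}, $p_g$ is constant along specializations, hence constant. By \eqref{eq.pluri}, the colength $l_m$ of $\kp_m$ in $\omega^m$ is then the same on all geometric fibers. Since $S_1$ is Noetherian, we can choose $m$ such that $\kp_m^j=\kp_{mj}$ for all $j\ge 1$ on all geometric fibers.

Let $Q$ be the Quot scheme of quotients of length $l_m$ of $\omega_{X/S}^m/\mathcal J^{l_m}\omega_{X/S}^m$, where $\mathcal J$ is the ideal of the non-smooth locus. It is projective over $S$. Let $S'\subset Q$ be the set of points given by the quotients $\omega^m/\kp_m$ on the geometric fibers. This set is the image of $S_1$, so it is constructible. It is stable under specialization, because by Corollary \ref{cor.dvr} the flat limit of $\kp_m(X_\eta)$ over any $V$ is $\kp_m(X_0)$. So $S'$ is closed, and we give it the reduced structure. The morphism $S'\to S$ is proper and bijective on geometric points. Hence it is a finite universal homeomorphism.

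Let $\kf\subset\omega^m_{X_{S'}/S'}$ be the kernel of the universal quotient. The sheaves $\omega^{mj}/\kf^j$ are finite over the reduced scheme $S'$, and their fibers have constant dimension $l_{mj}$. So they are flat. Hence the $\kf^j$ are flat over $S'$ with geometric fibers $\kp_{mj}$, and $\Proj\bigoplus_j\kf^j$ is a simultaneous canonical modification.

\smallskip
\emph{Projective families.} Let $S'$ be the functor that assigns to an $S$-scheme $T$ the simultaneous canonical modifications of $X_T$. Using $S_1$, choose $b$ such that $\omega\otimes H^b$ is ample on the canonical modification of every geometric fiber.

Polarized flat proper $T$-schemes $(Z,L)$ with a morphism $\pi:Z\to X_T$ form a quasi-separated algebraic stack, locally of finite type over $S$ (\cite[Chapters ``Quot and Hilbert Spaces'' and ``Moduli Stacks'']{Stacks}). The condition that the geometric fibers of $Z$ are Du Val surfaces is open. So is the condition that $\pi$ is fiberwise birational. Indeed, by flatness the largest open subset of $X_T$ over which $\pi$ is an isomorphism commutes with base change. The condition says that its complement, and the preimage of its complement, have fibers of dimension at most $1$. Adding the datum of an isomorphism $L\cong\omega_{Z/T}\otimes\pi^*H^b$, we obtain $S'$.

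The objects of $S'$ have no non-trivial automorphisms, because $\pi$ is an isomorphism on a schematically dense open subset. So $S'$ is an algebraic space, locally of finite type over $S$. It is bijective on geometric points over $S$, and it is quasi-compact because $S_1$ maps onto it. By Corollary \ref{cor.dvr} it satisfies the valuative criteria of separatedness and properness. Hence $S'\to S$ is a finite universal homeomorphism, and the universal family gives (2).

\smallskip
Finally, let $S$ be normal with generic points of characteristic $0$. Then $S'_{red}\to S$ is finite and birational, hence an isomorphism.
\end{proof}

We record two consequences. The first holds because $\gamma$ is determined by the intersection matrix and the arithmetic genera of the exceptional curves. The second is the case $S=\Spec V$ of Theorems \ref{thm.semi} and \ref{thm.main}.

\begin{corollary}
Consider a Gorenstein family over a connected excellent Noetherian scheme. Assume that the intersection matrix and the arithmetic genera of the exceptional curves of $Y_s$ do not depend on $s$. Then neither does the geometric genus $p_g(X_s)$, and the family has a simultaneous resolution locally after a finite base change.
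\end{corollary}

\begin{corollary}
Let $X$ be a flat projective $V$-scheme of relative dimension $2$ with smooth generic fiber and normal special fiber. Then $K_{Y_0}^2\le K_{X_\eta}^2$. If equality holds, then after extending $V$ the surface $X_\eta$ has a smooth proper model, as an algebraic space, with special fiber $Y_0$.
\end{corollary}

The following example shows that in characteristic $p$ the base change in Theorem \ref{thm.main} (2) is necessary, even over a smooth curve.

\begin{example}\label{ex.radicial}
Let $\chr k=p>0$ and let $n\ge4$ be prime to $p$. Consider
$$f:X=\mathbb A^3_k\to\mathbb A^1_k,\qquad f=x^{p^2}+y^n+z^n.$$
The non-smooth locus $\{y=z=0\}$ is finite over $\mathbb A^1$. Every geometric fiber is a translate of $\{f=0\}$, which has an isolated singularity that is not Du Val. So $f$ is a Gorenstein family with constant $\kappa$.

Suppose that $\pi:Z\to X$ were a simultaneous canonical modification. Then $Z$ is normal and Gorenstein, and $\pi$ is not an isomorphism. Since $X$ is smooth, $K_Z-\pi^*K_X$ is a non-zero effective exceptional divisor. By the negativity lemma it cannot be $\pi$-ample, a contradiction. After the base change $s\mapsto s^{p^2}$ the family becomes a product, and the simultaneous canonical modification exists.
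\end{example}

\begin{thebibliography}{KuS21}
\bibitem[Ar74]{Ar74} M. Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra 29 (1974), 330--348.
\bibitem[Ar77]{Ar77} M. Artin, \emph{Coverings of the rational double points in characteristic $p$}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 11--22.
\bibitem[CT19]{CT19} P. Cascini, H. Tanaka, \emph{Purely log terminal threefolds with non-normal centres in characteristic two}, Amer. J. Math. 141 (2019).
\bibitem[CL06]{CL06} H.-J. Chiang-Hsieh, J. Lipman, \emph{A numerical criterion for simultaneous normalization}, Duke Math. J. 133 (2006).
\bibitem[GP21]{GP21} G.-M. Greuel, G. Pfister, \emph{The delta invariant and fiberwise normalization for families of isolated non-normal singularities}, arXiv preprint, 2021.
\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
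\bibitem[HX15]{HX15} C. D. Hacon, C. Xu, \emph{On the three dimensional minimal model program in positive characteristic}, J. Amer. Math. Soc. 28 (2015).
\bibitem[Ko13]{Ko13} J. Koll\'ar, \emph{Singularities of the Minimal Model Program}, Cambridge University Press, 2013.
\bibitem[Ko15]{Ko15} J. Koll\'ar, \emph{How much of the Hilbert function do we really need to know?}, arXiv:1503.08694.
\bibitem[Ko23]{Ko23} J. Koll\'ar, \emph{Families of Varieties of General Type}, Cambridge University Press, 2023.
\bibitem[KS88]{KS88} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.
\bibitem[KuS21]{KuS21} K. Kurano, K. Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. 61 (2021).
\bibitem[La83]{La83} H. B. Laufer, \emph{Weak simultaneous resolution for deformations of Gorenstein surface singularities}, Proc. Sympos. Pure Math. 40, Part 2, 1983, 1--29.
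\bibitem[LN13]{LN13} Y. Lee, N. Nakayama, \emph{Simply connected surfaces of general type in positive characteristic via deformation theory}, Proc. London Math. Soc. 106 (2013).
\bibitem[Mu25]{Mu25} T. Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, Algebr. Geom. 12 (2025).
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[Te80]{Te80} B. Teissier, \emph{R\'esolution simultan\'ee I, II}, in: S\'eminaire sur les Singularit\'es des Surfaces, Lecture Notes in Math. 777, Springer, 1980.
\bibitem[Va85]{Va85} M. Vaqui\'e, \emph{R\'esolution simultan\'ee d'une famille de singularit\'es rationnelles de surface normale}, Ann. Inst. Fourier 35, no.~4 (1985), 1--37.
\bibitem[Wa81]{Wa81} J. Wahl, \emph{Smoothings of normal surface singularities}, Topology 20 (1981), 219--246.
\end{thebibliography}

\end{document}
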